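# Pairwise compatible Euler tours: the conjectures of Jackson and Bond–Iványi for large degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jackson conjectured that every Eulerian graph of minimum degree $2k$ has $2k-2$ Euler tours, no two of which share a transition. The best general bound was $k$. We prove the conjecture for all $k$ above an absolute constant, with no restriction on the graph. In the same range we prove that every Eulerian digraph of minimum out-degree $k$ has $k-1$ such tours. This improves the known bound $\lfloor k/2\rfloor$ and exceeds the bound $k-2$ conjectured by Fleischner and Jackson. Both results are sharp. The Bond–Iványi conjecture on arc-disjoint Hamilton cycles in de Bruijn digraphs follows for all large alphabets and all word lengths.

## 1. Introduction

Graphs and digraphs are finite and may have loops and parallel edges. Eulerian graphs and digraphs are connected. A *transition* at a vertex $v$ is a pair of half-edges at $v$. An Euler tour partitions the half-edges at each vertex into transitions. Two tours are *compatible* if they have no common transition. Tours of digraphs are always directed.

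### Previous results

**Graphs.** Jackson conjectured that every Eulerian graph of minimum degree at least $2k$ has $2k-2$ pairwise compatible Euler tours (see [5]). Fleischner, Hilton and Jackson [5] proved this when every cycle of the graph is a block. Jackson and Wormald [9] proved that $k$ tours always exist. For complete graphs the maximum was determined by Heinrich and Verrall [8].

**Digraphs.** Fleischner and Jackson [6] proved that minimum out-degree $k$ guarantees $\lfloor k/2\rfloor$ pairwise compatible Euler tours. They conjectured that it guarantees $k-2$.

**De Bruijn digraphs.** Let $B(q,s)$ be the de Bruijn digraph on the words of length $s$ over $q$ letters. Bond and Iványi [2] conjectured in 1987 that, for $s\ge2$, it has $q-1$ arc-disjoint Hamilton cycles (see [10]). Such cycles are also called orthogonal de Bruijn sequences. Rowley and Bose [13] gave algebraic constructions, which attain $q-1$ when $q$ is a power of two. The general lower bound is $\lfloor q/2\rfloor$ [6, 12]; see [3] for a recent account.

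To our knowledge, none of these three general bounds has been improved.

### New results

**Theorem 1.** There is an absolute constant $k_0$ such that the following hold for all $k\ge k_0$.

(a) Every Eulerian graph of minimum degree at least $2k$ has $2k-2$ pairwise compatible Euler tours.

(b) Every Eulerian digraph of minimum out-degree at least $k$ has $k-1$ pairwise compatible Euler tours.

Both bounds are best possible. Consider a loop at a vertex with exactly $2k$ half-edges. No Euler tour pairs the two ends of the loop. So one end has only $2k-2$ possible partners, or $k-1$ in a digraph.

**Corollary 2.**

(a) For all $q\ge k_0$ and $s\ge1$, the maximum number of arc-disjoint Hamilton cycles in $B(q,s)$ is $q-1$.

(b) For $k\ge k_0$, the line graph of every connected simple $2k$-regular graph decomposes into $2k-2$ Hamilton cycles and one 2-factor.

*Proof.* Compatible Euler tours give disjoint Hamilton cycles in the line graph or line digraph. In (b), the line graph is $(4k-2)$-regular. In (a), $B(q,s)$ is the line digraph of $B(q,s-1)$, where $B(q,0)$ is one vertex with $q$ loops. The loops of $B(q,s)$ give the upper bound. ∎

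Our constant $k_0$ is very large. We do not settle the conjectures for $k<k_0$ or $q<k_0$.

### Method

We start from the key idea of Král', Máčajová, Mazák and Sereni [11, Lemma 3]. They choose transitions one vertex at a time and replace the trails through the rest of the graph by loops. This leaves a one-vertex problem, which must be solved for an arbitrary pairing of the half-edges without closing a trail prematurely.

The earlier bounds [6, 9, 12] also rewire at a vertex, but treat one tour at a time. We apply the reduction to all tours simultaneously. The one-vertex problem then asks for a 1-factorization in which each factor forms a Hamilton cycle with its own prescribed matching. To solve it we perturb a Latin square with many $2\times2$ subsquares. This device comes from work on completing sparse partial Latin squares by Chetwynd and Häggkvist [4] and Bartlett [1].

## 2. Reduction to one vertex

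Let $X$ and $Y$ be disjoint sets of $n$ *points*, called the *sides*. An edge between two points is *cross* if it joins the sides, and *inner* otherwise. A matching is cross if all its edges are. We write $M(p)$ for the partner of $p$ in a matching $M$.

The union of two matchings is taken as a multigraph, so a common edge forms a cycle of length two. A perfect matching $N$ *closes* a perfect matching $M$ if $M\cup N$ is a single cycle.

Throughout, $n$ is sufficiently large and
$$\lambda=\log n,\qquad w=w(n)=\lceil\lambda^5\rceil,\qquad r=r(n)=n-w .$$

**Theorem 3.** Let $M_1,\dots,M_s$ be perfect matchings on $X\cup Y$, not necessarily distinct or disjoint.

(a) If $s=2n-2$ and $M_1,\dots,M_r$ are cross, then there are pairwise disjoint perfect matchings $N_i$ closing $M_i$ $(1\le i\le s)$, with $N_1,\dots,N_r$ cross.

(b) If $s=n-1$ and all $M_i$ are cross, then there are pairwise disjoint cross perfect matchings $N_i$ closing $M_i$ $(1\le i\le s)$.

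*Proof of Theorem 1 from Theorem 3.* For (a), take $2k-2$ copies of one Euler tour and orient the graph along it. Designate $r(k)$ of the copies as directed. They will respect this orientation throughout.

Process the vertices one at a time. Let $v$ have degree $2n\ge 2k$, and let $X$ and $Y$ be its incoming and outgoing half-edges. Cut the $i$th tour at every passage through $v$. The ends of the resulting trails form a perfect matching $M_i$, which is cross if the tour is directed. Any $N_i$ closing $M_i$ links these trails into an Euler tour with unchanged transitions at all other vertices. A directed tour stays directed if $N_i$ is cross.

Both $r(n)$ and $2n-2-r(n)$ are nondecreasing for large $n$. We may therefore add dummy matchings of both kinds and apply Theorem 3(a). The new tours share no transition at $v$, and later steps preserve this.

Part (b) follows in the same way from Theorem 3(b). ∎

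### Tools

We write $\tilde O(f)$ for a quantity bounded by $f$ times a fixed power of $\lambda$. We write *wvhp* for "with probability $1-n^{-\omega(1)}$". Polynomially many such events, with uniform bounds, hold simultaneously wvhp.

We use two standard Chernoff bounds for a sequence of trials. If the success probabilities, conditional on the past, are bounded above by fixed numbers with sum $\mu$, then
$$\Pr(\text{at least }a\text{ successes})\le e^{\mu}2^{-a}.\tag{1}$$
If each of $h$ trials has conditional success probability at least $p$, then
$$\Pr(\text{at most }hp/2\text{ successes})\le e^{-hp/8}.\tag{2}$$

We also use Hall's theorem and the following result.

**Haxell's theorem [7].** If the vertices of a graph of maximum degree at most $\Delta$ are partitioned into nonempty sets of size at least $2\Delta$, then some independent set contains a vertex from every part.

**Lemma 4.** Let $M$ be a perfect matching and $J$ a matching such that $M\cup J$ has no cycle. Suppose that $J$ leaves exactly $t$ points of each side uncovered. Let $D$ be a set of cross edges in which each uncovered point has at most $\Delta$ uncovered neighbours. If $t\ge5\Delta+3$, then $J$ can be extended, by cross edges outside $D$, to a perfect matching that closes $M$.

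*Proof.* We may assume that $\Delta$ is an integer. The graph $M\cup J$ consists of $t$ paths. As many have both ends in $X$ as have both ends in $Y$. So $t$ cross edges can link them into one cycle. Choose these links with as few in $D$ as possible.

Suppose a link $x_0y_0$ lies in $D$, where $x_0\in X$. Traverse the cycle so that $x_0$ is followed by $y_0$.

If more than $2\Delta$ links are traversed from $Y$ to $X$, one of them, $yx$, has $x_0y,xy_0\notin D$. Replace $x_0y_0$ and $xy$ by these two edges.

Otherwise at least $3\Delta+3$ links are traversed from $X$ to $Y$. Call them $x_0y_0,x_1y_1,\dots$ in order. Choose $1\le a\le\Delta+1$ with $x_0y_a\notin D$. Then choose $\Delta+2\le b\le3\Delta+2$ with $x_by_0,x_ay_b\notin D$. Replace $x_0y_0,x_ay_a,x_by_b$ by these three edges.

In both cases we obtain a single cycle with fewer links in $D$, a contradiction. ∎

## 3. Random copies of a template

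In this section the sides have size $m\in\{n,n+1\}$. Fix perfect matchings $M_1,\dots,M_m$. We call their indices *colours*.

A *template* is a family of $m$ pairwise disjoint perfect matchings $\Theta_c$ on a set $X^*\cup Y^*$ with $|X^*|=|Y^*|=m$. Choose independent uniform bijections from $X$ to $X^*$, from $Y$ to $Y^*$, and from the colours to the template indices. Write $p^*$ for the *label* of a point $p$, and $c_i$ for the label of a colour $i$. Let $F_i$ be the matching on $X\cup Y$ corresponding to $\Theta_{c_i}$.

**Lemma 5.** Let $R$ be a fixed graph on $X\cup Y$ with maximum degree at most $\Delta$, where $\Delta\ge1$. The following hold wvhp.

(a) For every $i$, the graph $M_i\cup F_i$ has at most $\lambda^2$ cycles, and $|F_i\cap R|\le\Delta\lambda^2$.

(b) For all points $p,q$ and all $t\ge1$, there are at most $t\lambda^2$ colours $i$ for which $M_i\cup F_i$ has a $p$–$q$ path of length at most $t$ using an edge of $F_i$. For $p=q$, this means a cycle through $p$.

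(c) One can choose an $F_i$-edge, called a *representative*, on every cycle of every $M_i\cup F_i$, so that each point lies on at most $\lambda^4$ representatives.

*Proof.* (a) Fix $c_i$. Go through the edges of $\Theta_{c_i}$, revealing the points that carry their two end labels. Suppose the second end is chosen among $s$ remaining points of its side. At most one choice closes a cycle with $M_i$ and the earlier edges. At most $\Delta$ choices give an edge of $R$. Each value of $s$ occurs at most once per side. Apply (1) with $\mu=O(\lambda)$ and $\mu=O(\Delta\lambda)$ respectively.

(b) We may assume $t\le m/\lambda^2$. Set either $p_i=p$ for all $i$, or $p_i=M_i(p)$ for all $i$. Let $E_i$ be the event that the walk from $p_i$ along $F_i,M_i,F_i,\dots$ reaches $q$ after between $1$ and $t$ steps. It suffices to show, for each of the two settings, that wvhp at most $a=t\lambda^2/2$ of these events occur.

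Put $\kappa=\lceil\lambda\rceil$. Fix $\kappa$ colours and explore their walks in turn, revealing labels only when needed. At most $\kappa(t+1)\le m/2$ points receive labels.

For colour $i$, first reveal $p_i^*$ if necessary, and then $c_i$. Different values of $c_i$ give different template partners of $p_i^*$. So the probability that this partner is a label already in use is at most $2\kappa(t+1)/m$.

Otherwise the walk needs a new revelation before reaching its next point. Consider the graph on points and labels formed by $M_i$, $\Theta_{c_i}$ and the revealed pairs $vv^*$. Its components are paths and cycles. Each revelation selects an end of a path, uniformly among at least $m/2$ candidates, and the walk then follows that path. It can reach $q$ before the next revelation only if that path contains $q$. This has probability at most $4/m$, and there are at most $t$ revelations.

Thus $E_i$ has conditional probability at most $8\kappa t/m$. Counting $\kappa$-sets of events that occur gives
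$$\Pr(\text{at least }a\text{ occur})\le \binom m\kappa\Big(\frac{8\kappa t}m\Big)^{\kappa}\Big/\binom{\lceil a\rceil}{\kappa}\le\Big(\frac{8\kappa t}{a-\kappa}\Big)^{\kappa}=n^{-\omega(1)}.$$

(c) Fix an outcome satisfying (b), and choose the representatives uniformly and independently. A cycle of length $s$ through $p$ has its representative at $p$ with probability $2/s$. Group the lengths into ranges $t/2<s\le t$, with $t$ a power of two. By (b), the expected number of representatives at $p$ is $O(\lambda^3)$. Apply (1). ∎

### The dihedral template

Now let $m$ be even and let all $M_i$ be cross. Let $\Gamma$ be the dihedral group of order $m$. Let $\chi:\Gamma\to\mathbb Z_2$ be the homomorphism that takes the value $1$ exactly on the reflections. Take $X^*$ and $Y^*$ to be copies of $\Gamma$. For $c\in\Gamma$, let $\Theta_c$ join each $g\in X^*$ to $gc\in Y^*$.

The *class* of a point or colour is the value of $\chi$ on its label. The class of the colour of an edge is the sum of the classes of its ends. If $i$ and $j$ have opposite classes, then $c_jc_i^{-1}$ is an involution, so $F_i\cup F_j$ consists of 4-cycles.

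View cross perfect matchings as bijections $X\to Y$, and call the points of $X$ *rows*. Put $\rho_i=M_i^{-1}F_i$ and $\ell=\lceil n^{0.9}\rceil$. An *$i$-segment* is a set of $\ell$ distinct rows of the form $\{u,\rho_iu,\dots,\rho_i^{\ell-1}u\}$.

**Lemma 6.** The following holds wvhp. For all colours $i,j$ of opposite classes, all $i$-segments $S,S'$ and all $j$-segments $T,T'$, some 4-cycle of $F_i\cup F_j$ has one row in $S\cap T$ and the other in $S'\cap T'$.

*Proof.* Condition on the colour labels, fix $i,j$, and then condition on $F_i$. The labelling of $X$ is still uniform. Hence $\tau=F_i^{-1}F_j$ is a uniformly random fixed-point-free involution of $X$. It pairs the two rows of each 4-cycle.

We have $\rho_j=\alpha\tau$, where $\alpha=M_j^{-1}F_i$ is now fixed. By the proof of Lemma 5(a), we may assume that $\alpha$ has at most $\lambda^2$ cycles. By a union bound, it suffices to treat fixed $S,S'$ and fixed first rows $u,u'$ of $T,T'$.

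We follow $\rho_j$, first from $u$ and then from $u'$. When the current row $x$ is unrevealed, we *draw* $z=\tau x$ uniformly from the other unrevealed rows. Both $x$ and $z$ become *revealed*, and the walk moves to $\alpha z$.

Fewer than $\ell-1$ rows will be revealed in total, so the walks stay within $T$ and $T'$. If a walk closes up, its first row starts no segment and there is nothing to prove. In that case we stop and count all remaining trials as favourable.

*The first walk.* Make $h=\lfloor n^{0.4}\rfloor$ draws $(x_s,z_s)$, starting from $u$. Call draw $s$ *clean* if

- $z_s$ is not on an $\alpha$-cycle of length at most two, and
- $z_s\ne\alpha^ev$ for all $|e|\le2$ and all $v\in\{x_1,z_1,\dots,x_{s-1},z_{s-1},x_s\}$.

These conditions exclude $O(h)$ rows. Since $h^2/m=o(1)$, wvhp at most $\lambda^2$ draws are unclean. After a clean draw $s$ we have $x_{s+1}=\alpha z_s$.

For even $s$, call $z_s$ a *target* if draws $s-1$ and $s$ are clean, $x_s\in S$, and $z_s\in S'$. Each pair of draws gives a target with conditional probability at least $(\ell/2m)^2$. By (2), wvhp there are $\Omega(n^{0.2})$ targets. It suffices to show that the second walk visits a target $z_s$, because then $x_s\in S\cap T$ and $z_s\in S'\cap T'$.

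Call a target $z_s$ *open* if $\alpha^{-1}z_s$ is unrevealed after the first walk. Suppose it is not open. As draw $s$ is clean, $\alpha^{-1}z_s$ equals $z_t$ or $x_t$ for some $t>s$. In the first case draw $t$ is unclean. In the second case draw $t-1$ is unclean, since otherwise $z_{t-1}=\alpha^{-2}z_s$, which a clean draw forbids. So all but at most $2\lambda^2$ targets are open.

*The second walk.* At any time, the known arcs $v\to\rho_jv$, for revealed $v$, form disjoint paths and cycles on $X$. Call the paths *runs*, allowing single rows. A row ends a run exactly when it is unrevealed. A row $v$ starts a run exactly when $\alpha^{-1}v$ is unrevealed.

After the first walk, the open targets therefore start distinct runs. Discard the one containing $u'$, if any, and let $A$ be the set of last rows of the others. Then $|A|=\Omega(n^{0.2})$. Since $\rho_j$ is a permutation, the walk from $u'$ can reach a member of $A$ only by passing through its target.

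Make $\lfloor\ell/4\rfloor$ draws starting from $u'$, stopping if the walk reaches $A$. Until then, a member of $A$ can become revealed only by being drawn. This has probability at most $2|A|/m$ per draw. By (1), wvhp at least half of $A$ stays unrevealed.

Consider a draw at a row $x$. Each unrevealed $a\in A$ ends a run, say with first row $v_a$. The rows $\alpha^{-1}v_a$ are distinct and unrevealed, and at most one equals $x$. Drawing any of the others leads the walk to $A$. So, while half of $A$ is unrevealed, each draw succeeds with probability at least $(|A|/2-1)/m$. The probability that all these draws fail is $\exp(-\Omega(n^{0.1}))$. ∎

## 4. Factorizing a nearly complete bipartite graph

**Proposition 7.** Let $H$ be an $r$-regular bipartite graph with sides $X,Y$ of size $n$ and no parallel edges. Let $M_1,\dots,M_r$ be cross perfect matchings such that each edge of $H$ lies in at most $n/10$ of them. Then $H$ has a 1-factorization $N_1,\dots,N_r$ in which each $N_i$ closes $M_i$.

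*Proof.* Let $R$ be the $w$-regular graph of cross edges outside $H$, and put $L=\lceil n^{0.99}\rceil$. Steps 1–3 turn a random copy of the dihedral template into a factorization of $H$ in which all cycles of all $M_i\cup N_i$ have length at least $L$. Step 4 merges these cycles.

### Step 1. Initial matchings

Let $m\in\{n,n+1\}$ be even. If $n$ is odd, temporarily add a point $a$ to $X$, a point $b$ to $Y$, and the edge $ab$ to every $M_i$. Call the colours $1,\dots,r$ *real*. Choose arbitrary cross perfect matchings $M_i$ for the other $m-r$ colours. Take a random copy $F_1,\dots,F_m$ of the dihedral template.

If $n$ is even, fix an outcome satisfying Lemmas 5 and 6, and put $N_i^0=F_i$ for real $i$.

If $n$ is odd, condition on the colour of $ab$ not being real. This event has probability at least $1/m$, so both lemmas still hold wvhp. For real $i$, let $g_i$ be the edge joining $F_i(b)$ and $F_i(a)$, the $F_i$-partners of $b$ and $a$. Call $i$ *faulty* if $g_i\in R\cup M_i$. By symmetry, $g_i$ is a uniformly random cross edge on the original points. Thus the expected number of faulty colours is at most $w+1$. Fix an outcome satisfying both lemmas with at most $2(w+1)$ faulty colours.

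The edges $g_i$ form a matching. Moreover, each real $F_j$ contains at most two of them. Indeed, if $\zeta$ is the colour label of $ab$, then $g_i$ has colour label $c_i\zeta^{-1}c_i$. This equals $c_j$ only if $(c_i\zeta^{-1})^2=c_j\zeta^{-1}\ne1$. A non-identity element of $\Gamma$ has at most two square roots.

Delete $a$ and $b$, and in each real $F_i$ replace the two lost edges by $g_i$. In $M_i\cup F_i$ this shortens a path of length three to one edge.

Then treat the faulty colours in turn. Write $g_i=xy$ with $x\in X$. Choose a remaining edge $uv\in F_i\setminus M_i$, with $u\in X$, such that $xv$ and $uy$ lie in $H\setminus M_i$ and differ from all edges introduced so far, including the $g_j$. Only $\tilde O(1)$ choices are excluded. Replace $xy,uv$ by $xv,uy$. Call the resulting matchings $N_i^0$.

For either parity of $n$, put $G_i=M_i\cup N_i^0$. Call the edges of $N_i^0\cap F_i$ *ordinary edges of colour $i$*, and the other edges of $N_i^0$ *special*. When $n$ is even there are no special edges and no faulty colours. The construction has the following properties.

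- The special edges are distinct edges of $H$.
- Each $N_i^0$ has at most two special edges, and each point lies on $n-\tilde O(1)$ ordinary edges.
- Each $G_i$ has $\tilde O(1)$ cycles, and each of these contains an ordinary edge.

Call a set of ordinary edges *sparse* if it has $\tilde O(1)$ edges at each point and $\tilde O(1)$ edges of each colour.

There is a sparse set of representatives containing an ordinary edge of colour $i$ from every cycle of every $G_i$. To obtain it, use Lemma 5(c), and choose again arbitrarily for the $\tilde O(1)$ colours that are faulty or have a representative at $a$ or $b$.

Let $K$ consist of these representatives, the ordinary edges in $R$, and the ordinary edges that coincide with a special edge of another matching. By Lemma 5(a) and the facts about the $g_i$, the set $K$ is sparse.

Deleting each edge of $K$ from the matching of its colour would leave distinct edges of $H$. Let $K'$ be the set of edges of $H$ that would then be uncovered. Since $H$ is $r$-regular, $K$ and $K'$ have equal degrees at every point. They may intersect.

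### Step 2. Splitting the discrepancy into quadrilaterals

A *quad* is a directed 4-cycle $x\to y\to x'\to y'\to x$ with $x,x'\in X$ and $y,y'\in Y$. Its *out-edges* are $xy$ and $x'y'$. Its *in-edges* are $x'y$ and $xy'$.

**Claim.** There are a sparse set $U$ of ordinary edges, disjoint from $K$, and a family $\mathcal Q$ of quads such that:

1. the out-edges list $K\cup U$, and the in-edges list $K'\cup U$, without repetition;
2. the two out-edges of each quad have distinct colours of the same class, and at most one of them lies in $K$.

The parity of $|\mathcal Q|$ can be prescribed.

Note that ordinary edges outside $K$ automatically lie in $H\setminus K'$.

*Proof of the claim.* Direct $K$ from $X$ to $Y$ and $K'$ from $Y$ to $X$. Decompose the resulting digraph into directed cycles, allowing length two.

Draw each cycle $v_1\dots v_{2h}$ as the boundary of its own disc. Inside it, add a cycle $u_1\dots u_{2h}$ of new abstract vertices, or a single edge $u_1u_2$ if $h=1$. Add all edges $v_su_s$, and the chords $u_su_{2h+1-s}$ for $1<s<h$. Every face of the disc is now a 4-cycle with at most one boundary edge. Assign sides to the new vertices according to the bipartition, and give them class $0$.

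Suppose a face $p_1p_2p_3p_4$ has class sum $1$. We may assume that $p_1$ and $p_3$ have the same class. Split the face by a new vertex of the other class, adjacent to $p_2$ and $p_4$. Both new faces have class sum $0$.

If the total number of faces has the wrong parity, add a sphere carrying a copy of $K_{2,3}$ on new vertices of class $0$. This adds three faces.

Orient the faces of each surface coherently, agreeing with the directed boundary if there is one. Each non-boundary edge is then traversed once in each direction.

These graphs have bounded degree. In total they have at most $dn$ vertices and at most $dn$ edges, for some $d=\tilde O(1)$. Map the new vertices one at a time to points of the prescribed side and class, placing the face-splitting vertices last. Each vertex has at most four previously placed neighbours. Add the images of the edges to these neighbours to $U$. We exclude a candidate point if:

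- it has already been chosen more than $100d$ times;
- it is the image of a vertex at distance two in the same abstract graph;
- a new edge would not be ordinary, or would lie in $K$ or the current $U$;
- a new edge would have a colour already used more than $100d$ times in $U$;
- a new edge would have the colour of a previously placed edge on a common face.

The first and fourth rules keep $U$ sparse, and together exclude at most $5n/100$ points. The other rules exclude $\tilde O(1)$ points. There are at least $n/2-1$ candidates, so the process succeeds.

The images of the faces are the required quads. Their out-edges have colours of the same class because every face has class sum $0$. ∎

Choose the parity so that
$$|\mathcal Q|+\sum_{i=1}^r(\text{number of cycles of }G_i)\equiv r\pmod 2.\tag{3}$$

### Step 3. A factorization with only long cycles

Let $Q\in\mathcal Q$ have out-edges $xy$ and $x'y'$, of colours $i$ and $i'$. Let $j$ be a colour of the opposite class. Write
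$$xy_1,\quad x_1y,\quad x'y_1',\quad x_1'y'$$
for the edges of $F_j$ at the four corners of $Q$. The 4-cycle property gives $x_1y_1\in F_i$ and $x_1'y_1'\in F_{i'}$. Call these last two edges the *mates*, and all six edges the *helpers*. The *trade* $(Q,j)$ is the following operation.

| Colour | Remove | Add |
|---|---|---|
| $i$ | $xy,\ x_1y_1$ | $xy_1,\ x_1y$ |
| $i'$ | $x'y',\ x_1'y_1'$ | $x'y_1',\ x_1'y'$ |
| $j$ | $xy_1,\ x_1y,\ x'y_1',\ x_1'y'$ | $xy',\ x'y,\ x_1y_1,\ x_1'y_1'$ |

Its net effect is to remove the out-edges, add the in-edges, and recolour the helpers.

Call the trade *admissible* if the following hold. Distances between edges are measured between their nearest ends.

**(A1)** The colour $j$ is real and not faulty. The helpers are six distinct ordinary edges outside $K\cup U$.

**(A2)** Each mate, of colour $c$ say, lies on a cycle of $G_c$ longer than $2L$. Its distance in $G_c$ from every edge of $K\cup U$ of colour $c$ exceeds $L$.

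**(A3)** After the four helpers of colour $j$ are deleted from $G_j$, every path component has length at least $L$, with one permitted exception: a single $M_j$-edge equal to an out-edge of $Q$ that lies in $R$.

*Every quad has at least $n/20$ admissible trades.* There are $m/2$ candidates for $j$. As $j$ varies, each helper runs through distinct edges, either at a fixed point or of a fixed colour. So (A1) excludes $\tilde O(1)$ colours and (A2) excludes $\tilde O(L)$.

Suppose (A1) holds, and consider a path component of length less than $L$ in (A3). At each end that is not a corner of $Q$, extend it by the helper there. This gives a path between corners, or a cycle through a corner, whose length in $M_j\cup F_j$ is at most $L+4$. By Lemma 5(b), only $\tilde O(L)$ colours admit such a path or cycle using an $F_j$-edge.

The remaining possibility is a single $M_j$-edge equal to an edge of $Q$. If that edge is in $R$, it is the unique out-edge in $K$, which is the permitted exception. Each edge of $Q$ in $H$ lies in $M_j$ for at most $n/10$ real colours $j$. This leaves at least $m/2-4n/10-\tilde O(L)\ge n/20$ admissible trades.

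Say that admissible trades for different quads *conflict* if they have helpers of the same colour $c$ at distance at most $L$ in $G_c$. In particular, trades sharing a helper conflict.

An ordinary edge $f$ is a helper in only $\tilde O(1)$ trades. If it is a helper of colour $j$, then $j$ is determined and the quad contains an end of $f$. If it is a mate, then the quad has an out-edge of the colour of $f$, and that edge together with $f$ determines $j$. So each trade conflicts with $\tilde O(L)=o(n)$ others.

By Haxell's theorem, we can choose one admissible trade for each quad with no conflicts. Perform them all. They remove disjoint sets of ordinary edges and rematch the same points in each colour. By the claim, the result is a 1-factorization $N_1,\dots,N_r$ of $H$. It has three further properties.

**(P1) Every cycle of every $M_c\cup N_c$ has length at least $L$.**

Suppose $C$ is a shorter cycle. It contains an added edge, since every cycle of $G_c$ lost its representative.

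By (A2) and the absence of conflicts, an unchanged path of length $L$ starts at each end of a removed mate of colour $c$. So $C$ contains no such end. Every edge added in the first two rows of the table has such an end. Hence all added edges of $C$ come from the third row, in trades with $j=c$.

Consecutive added edges on $C$ are joined by paths of $G_c$ shorter than $L$, whose ends lie on helpers of the respective trades. As there are no conflicts, all these edges come from one trade. The joining paths are therefore among the components in (A3). So $C$ consists of the exceptional $M_c$-edge and one added edge parallel to it. But the trade adds no edge parallel to one of its out-edges, a contradiction.

**(P2) Each $N_c$ differs from $F_c$ at $O(n/L)$ rows.**

The colour $c$ occurs as $i$ or $i'$ in $\tilde O(1)$ trades. The trades with $j=c$ have helpers at mutual distance more than $L$ in $G_c$. Since $G_c$ has $\tilde O(1)$ cycles, there are at most $2n/L+\tilde O(1)$ such trades.

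**(P3) The total number of cycles in the graphs $M_c\cup N_c$ is congruent to $r$ modulo 2.**

These cycles correspond to the cycles of the permutations $M_c^{-1}N_c$. A trade multiplies two of the permutations by transpositions and a third by a 4-cycle. It therefore changes the parity of the total. Now use (3).

### Step 4. Merging the cycles

Call a row $x$ *intact in colour $c$* if $N_c(x)=F_c(x)$. We will maintain (P1)–(P3), with a larger constant in (P2). Since $L^2/n$ is of order $n^{0.98}$, any $L$ consecutive points on a cycle of $M_c\cup N_c$ include $\ell$ consecutive intact rows. These rows form a $c$-segment.

Let $i,j$ be real colours of opposite classes, and suppose $M_i\cup N_i$ has at least two cycles. We define a *move* on $(i,j)$.

Choose intact $i$-segments $S,S'$ on different cycles. If $M_j\cup N_j$ has at least two cycles, choose intact $j$-segments $T,T'$ on different cycles. Otherwise divide its single cycle into four nearly equal arcs, and choose intact $j$-segments $T,T'$ in the first and third arcs.

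Lemma 6 gives a 4-cycle of $F_i\cup F_j$ with one row in $S\cap T$ and the other in $S'\cap T'$. Both rows are intact in both colours, so this 4-cycle is present in $N_i\cup N_j$. Exchange its two colours.

The move merges two cycles of colour $i$. In colour $j$ it merges two cycles if there were at least two. Otherwise it splits the single cycle into two, containing the second and fourth arcs respectively. So (P1) and (P3) are preserved.

Each class contains $m/2-\tilde O(1)$ real colours. Hence there is a tree of maximum degree at most three on the real colours, all of whose edges join opposite classes. For example, take a longest alternating path and attach the remaining colours as leaves at distinct vertices.

While the tree has more than two vertices, take a leaf $i$ with neighbour $j$. Make moves on $(i,j)$ until colour $i$ has one cycle, and delete $i$ from the tree.

When two colours remain, their total number of cycles is even by (P3). If both have at least two cycles, a move reduces the total by two. If exactly one has a single cycle, the other has at least three, and one move leads to the previous case. So we reach a state in which both have one cycle.

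By (P1), no colour ever has more than $2n/L$ cycles. Each tree edge is therefore used for $O(n/L)$ moves. Each colour lies on at most three tree edges, so (P2) holds throughout. At the end every $N_i$ closes $M_i$. ∎

## 5. Proof of Theorem 3

We reserve the colours $1,\dots,r$ for Proposition 7. Call an edge *heavy* if it lies in more than $n/10$ of $M_1,\dots,M_r$. Heavy edges are cross, and each point lies on fewer than ten of them. We use the other colours, and one spare perfect matching $P$, to cover all heavy edges and, in case (a), all inner edges.

In case (a), divide the other colours into a set $I$ of size $n$ and a set $W$ of size $w-2$. In case (b), let $W$ consist of all $w-1$ other colours, and put $I=\varnothing$.

The edges lying in more than half of the matchings $M_i$, $i\in W$, form a matching. Extend it to a perfect matching $P$, chosen cross in case (b). No $N_i$ will use an edge of $P$.

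### Step 1. Covering most inner edges (case (a) only)

Use the following template on two copies of $\mathbb Z_n$. For $c\in\mathbb Z_n$, the matching $\Theta_c$ joins $g$ to $c-g$ within each copy if $2g\ne c$, and joins the two copies of $g$ if $2g=c$. These matchings are disjoint and cover all inner edges. Each has at most two cross edges, and all their cross edges together form a perfect matching.

Take a copy $(F_i)_{i\in I}$ satisfying Lemma 5 with $R=P$. Call an edge of $F_i$ *forced* if it is a representative, lies in $P$, or is cross. Each $F_i$ has at most $3\lambda^2$ forced edges. Each point lies on at most $\lambda^4+2$ forced edges in total.

Let $t$ be the least integer with $t\ge40\lambda^2$ and $t\equiv n\pmod2$. Process the colours $i\in I$ in turn. Let $D$ be the set of cross edges in $P$ or in a matching $N_j$ already constructed.

Delete the forced edges from $F_i$. Then delete further edges, one at a time, until exactly $t$ points of each side are uncovered. Choose each further edge so that neither end

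- was uncovered in more than $\lambda^4$ earlier rounds, or
- is joined in $D$ to a currently uncovered point.

Under these rules each point is uncovered in at most $2\lambda^4+3$ rounds, so $D$ always has maximum degree at most $3\lambda^4$. The first rule excludes $O(tn/\lambda^4)=o(n)$ points and the second excludes $\tilde O(1)$. The choices are therefore possible.

The remaining part of $F_i$ forms no cycle with $M_i$. An edge of $D$ between uncovered points must join two ends of forced edges. So Lemma 4 applies with $\Delta=6\lambda^2$. It gives a matching $N_i$ that closes $M_i$ and is disjoint from $P$ and the earlier matchings.

After all rounds, call an inner edge *left over* if it lies neither in $P$ nor in any $N_i$, $i\in I$. The left-over edges have maximum degree at most $3\lambda^4$. Every perfect matching has equally many inner edges on the two sides. Hence both sides contain the same number $h$ of left-over edges, and
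$$h\ge n(t-2)/2-n/2\ge22n.$$

### Step 2. Covering the remaining inner and heavy edges

Let $E$ consist of the left-over inner edges, of which there are none in case (b), and the heavy edges not in $P$ or any $N_i$, $i\in I$. Its maximum degree is at most $4\lambda^4$.

We partition $E$ into *items*. An item is either one cross edge, or a pair consisting of an inner edge from each side. A colour $i\in W$ is *allowed* for an item if no edge of $M_i$ joins two of its points. We arrange that every item has at least $|W|/4$ allowed colours.

Every edge of $E$ lies outside $P$, and so belongs to at most half of the $M_i$, $i\in W$. This deals with the cross edges.

For the inner edges, call any edge *popular* if it belongs to more than $|W|/20$ of these matchings. Each point lies on fewer than 20 popular edges. Say that left-over edges $e$ in $X$ and $f$ in $Y$ *fit* if at most one of them is popular and none of the four edges between them is popular. A fitting pair has at most $(1/2+5/20)|W|=3|W|/4$ colours that are not allowed.

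Each left-over edge fails to fit at most $10n+\tilde O(1)\le h/2$ left-over edges on the other side. By Hall's theorem, the left-over edges can be partitioned into fitting pairs. This defines the items.

Consider all pairs consisting of an item and an allowed colour. Two such pairs, for different items, *conflict* if they have the same colour $i$ and their items share a point or are joined by an edge of $M_i$. Each pair conflicts with at most $32\lambda^4$ others, and $|W|/4\ge64\lambda^4$. By Haxell's theorem, we can assign an allowed colour to every item without conflicts.

For $i\in W$, let $J_i$ be the union of the items of colour $i$. It is a matching that covers equally many points on the two sides. No edge of $M_i$ has both ends covered by $J_i$. Hence $M_i\cup J_i$ has no cycle, and at least $n/2$ points of each side are uncovered.

Use Lemma 4 to extend the matchings $J_i$, one at a time, to matchings $N_i$ closing $M_i$. In each application forbid all cross edges of $P$, of $E$, and of the matchings $N_j$ already constructed. The forbidden graph has maximum degree $\tilde O(1)$, so the lemma applies.

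### Step 3. Finishing

The matchings $P$ and $N_i$, for $i\in I\cup W$, are pairwise disjoint and cover every heavy edge. In case (a) they also cover every inner edge.

Let $H$ be the graph of unused cross edges. It is regular, of degree
$$(2n-1)-(1+n+w-2)=r$$
in case (a), and of degree $n-w=r$ in case (b). It contains no heavy edge. Proposition 7 now supplies $N_1,\dots,N_r$. This proves Theorem 3, and hence Theorem 1. ∎
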